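\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools,lmodern}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CS}{\mathcal{S}}
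\newcommand{\CT}{\mathcal{T}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\Ksp}{K_{0}^{\mathrm{sp}}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\ind}{\operatorname{\mathsf{ind}}}
\newcommand{\rmod}{\operatorname{\mathsf{mod}}}
\newcommand{\indx}{\operatorname{index}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Cok}{\operatorname{Coker}}
\newcommand{\sus}{\Sigma}
\newcommand{\sse}{\subseteq}
\newcommand{\bul}{\bullet}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title[Mapping cones and relative Grothendieck groups]{Mapping cones and the relative Grothendieck groups of higher angulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Cluster tilting subcategory, defect, Grothendieck group, higher angulated category, index, mapping cone}

\subjclass[2020]{Primary 16E20; Secondary 18G80}

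\begin{abstract}
Let $\CT$ be an Oppermann-Thomas cluster tilting subcategory of a suitable $(d+2)$-angulated category $\CS$, and let $\CX\sse\CT$. J\o{}rgensen and Shah proved that the Grothendieck group of $\CS$ relative to $\CX$ is the split Grothendieck group of $\CT$ modulo the exchange relations at the indecomposables outside $\CX$. Their proof depends on an additivity theorem with error term for the index, which is established in an ambient triangulated category.

We give a short, direct proof. It consists of two inductions, both based on counting the terms of a mapping cone. It needs neither an error-term homomorphism nor an ambient category, and it works in the generality of $d$-exangulated categories.
\end{abstract}

\maketitle

\section{Introduction}

In the categorification of cluster algebras, exponents of Laurent monomials are recorded in the split Grothendieck group $\Ksp(\CT)$ of a cluster tilting subcategory $\CT$, and objects are sent to this group by Palu's index \cite{Pal08}. The exchange triangles at each indecomposable of $\CT$ give a relation in $\Ksp(\CT)$. Under suitable hypotheses, imposing all of these relations produces the Grothendieck group of the surrounding triangulated category; see \cite{Pal09}, and \cite{Fed} for higher versions. Imposing only those outside a subcategory $\CX\sse\CT$ produces the group on which Holm and J\o{}rgensen built their modified Caldero-Chapoton map \cite{HJ16}. J\o{}rgensen and Shah \cite{JS} showed that this second quotient is also a Grothendieck group, as is its higher analogue. Our purpose is to give a short proof of their theorem.

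We begin with the statement; see Subsection~\ref{sec:conventions} for notation.

\begin{setup}
\label{setup:angulated}
Let $k$ be a field and $d\geq 1$ an integer.
\begin{enumerate}[label=(\roman*)]
\item $\CS$ is a skeletally small, $k$-linear, Hom-finite, Krull-Schmidt, $2d$-Calabi-Yau, $(d+2)$-angulated category with $d$-suspension $\sus^{d}$.

\item $\CT\sse\CS$ is \emph{Oppermann-Thomas cluster tilting}. That is, $\CT$ is an additive subcategory with $\CS(\CT,\sus^{d}\CT)=0$, and each $C\in\CS$ lies in a $(d+2)$-angle $T^{0}\to\cdots\to T^{d}\to C\to\sus^{d}T^{0}$ with all $T^{i}\in\CT$.

\item $\CX\sse\CT$ is an additive subcategory, and each $T\in\ind\CT\setminus\ind\CX$ has a \emph{mutation}. This is an indecomposable $T^{*}\not\cong T$ such that $\dim_{k}\CS(T,\sus^{d}T^{*})=1$ and $\add((\ind\CT\setminus\{T\})\cup\{T^{*}\})$ is Oppermann-Thomas cluster tilting.

\item The $\CT$-module $\CS(-,C)|_{\CT}$ has finite length for each $C\in\CS$.
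\end{enumerate}
\end{setup}

For each $T\in\ind\CT\setminus\ind\CX$, choose \emph{exchange $(d+2)$-angles}
\begin{align}
T\longrightarrow Y^{1}\longrightarrow\cdots\longrightarrow Y^{d}\longrightarrow T^{*}&\xrightarrow{\ \gamma^{T^{*}}\ }\sus^{d}T,\label{eqn:Y}\\
T^{*}\longrightarrow X^{1}\longrightarrow\cdots\longrightarrow X^{d}\longrightarrow T&\xrightarrow{\ \gamma^{T}\ }\sus^{d}T^{*},\label{eqn:X}
\end{align}
in which $\gamma^{T^{*}}$ and $\gamma^{T}$ are non-zero and all $X^{i},Y^{i}$ lie in $\CT$ (see Lemma~\ref{lem:exchange}). Let $N_{\CX}\leq\Ksp(\CT)$ be the subgroup generated by the elements
\begin{equation}
\label{eqn:nT}
n_{T}=\sum_{i=1}^{d}(-1)^{i}[X^{d+1-i}]-\sum_{i=1}^{d}(-1)^{i}[Y^{i}].
\end{equation}
On the other side, $K_{0}(\CS,\BE_{\CX},\fs_{\CX})$ is the quotient of $\Ksp(\CS)$ by the alternating sums of those $(d+2)$-angles whose last morphism is killed by $\CS(X,-)$ for all $X\in\CX$.

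\begin{thmx}[cf.\ {\cite[Thms.\ 4.5 and 4.18]{JS}}]
\label{thmx:A}
In Setup~\ref{setup:angulated}, the assignment $[T]+N_{\CX}\mapsto[T]$ is a well-defined isomorphism
\[
G_{\CX}\colon\Ksp(\CT)/N_{\CX}\longrightarrow K_{0}(\CS,\BE_{\CX},\fs_{\CX}).
\]
Its inverse is induced by the index with respect to $\CT$.
\end{thmx}

The hypotheses of \cite{JS} are stronger than ours. There, $\CS$ is a $d$-cluster tilting subcategory, closed under $\sus^{d}$, of a triangulated category $\CC$, and $\CT\sse\CS$ is $2d$-cluster tilting in $\CC$. Then $\CS$ is $(d+2)$-angulated by \cite[Thm.\ 1]{GKO}, and $\CT$ is Oppermann-Thomas cluster tilting by \cite[Thm.\ 5.25]{OT}. It is also assumed in \cite{JS} that $\CX$ is functorially finite and that $\Img\CS(-,\gamma^{T})|_{\CT}$ is simple. We do not need the first condition, and the second is automatic.

The main input to the proof in \cite{JS} is \cite[Thm.\ C]{Jor}, which says that the failure of the index to be additive is measured by a homomorphism $\theta\colon K_{0}(\rmod\CT)\to\Ksp(\CT)$. That result is proved inside $\CC$, over \cite[Secs.\ 1--5]{Jor}. One defines a second index using towers of triangles, identifies $\rmod\CT$ with a subquotient of $\CC$, lifts short exact sequences to triangles, constructs $\theta$, and compares the two indices. Error terms have since been constructed by other means for triangulated categories \cite{OS}, \cite{FJS1} and for $d$-exact categories \cite{FJS2}, using localisation theory or functor categories. The recent $(d+2)$-angulated version in \cite[Prop.\ 4.4]{HJ26} again uses $\CC$. For a direct approach to the ordinary Grothendieck group of a triangulated category, see \cite{CLZZ}.

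Our proof uses none of these results, and it takes only definitions from \cite{JS}. Suppose one $(d+2)$-angle is a pullback or a pushout of another. By the octahedral axiom, the difference of their alternating sums is the alternating sum of a third $(d+2)$-angle, namely a mapping cone. We use this in two ways.
\begin{enumerate}[label=(\roman*)]
\item Comparing an angle with a $\CT$-resolution of its last term gives an angle with one more initial term in $\CT$. After $d+1$ steps we reach a $\CT$-resolution. This settles the case $\CX=\CT$; see Proposition~\ref{prop:index}.
\item Comparing an angle with \eqref{eqn:X} removes one composition factor from a $\CT$-module attached to the angle, its defect. This reduces the general case to the case $\CX=\CT$; see Lemma~\ref{lem:remove}.
\end{enumerate}

Both steps have classical models. The first is dimension shifting, as in Schanuel's Lemma and Grothendieck's Resolution Theorem; Ogawa and Shah applied an extriangulated form of the latter to the index in \cite{OS}. The statement of Proposition~\ref{prop:index} extends \cite[Prop.\ 4.11]{PPPP} and \cite[Thm.\ 3.10]{JS}. The idea behind the second step, decomposing a relation along the composition factors of its defect, is due to Butler \cite{But} and Auslander \cite{Aus84}. Relations in triangulated and $(d+2)$-angulated categories were reduced to Auslander-Reiten relations in a similar spirit by Xiao--Zhu \cite{XZ} and Zhou \cite{Zho}. Our contribution is to carry out both steps relative to $\CT$, using only mapping cones in $\CS$.

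Section~\ref{sec:exangulated} lists the properties of $d$-exangulated categories that we need. Section~\ref{sec:index} contains the first step, and Section~\ref{sec:quotient} contains the second step and the proof of Theorem~\ref{thmx:A}. In Section~\ref{sec:error} we observe that the same lemmas give \cite[Thm.\ C]{Jor} without an ambient triangulated category.

\subsection{Conventions and notation}
\label{sec:conventions}

\begin{enumerate}[label=(\roman*)]
\item Additive subcategories are full, and are closed under isomorphisms, finite direct sums and direct summands. We write $\ind\CT$ for a set of representatives of the indecomposables in $\CT$, chosen so that $\ind\CX\sse\ind\CT$.

\item The group $\Ksp(\CT)$ has a generator $[T]$ for each isomorphism class in $\CT$, and relations $[T\oplus T']=[T]+[T']$.

\item A \emph{$\CT$-module} is a contravariant additive functor from $\CT$ to abelian groups. If $\CT$ is Krull-Schmidt, the simple modules are, up to isomorphism, the functors $\ol{S}_{T}=\CT(-,T)/\rad_{\CT}(-,T)$ for $T\in\ind\CT$; see \cite[Prop.\ 2.3]{Aus74}. The only object of $\ind\CT$ on which $\ol{S}_{T}$ is non-zero is $T$.
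\end{enumerate}

\section{\texorpdfstring{$d$}{d}-exangulated categories}
\label{sec:exangulated}

From now on, $(\CS,\BE,\fs)$ is a skeletally small $d$-exangulated category in the sense of Herschend--Liu--Nakaoka \cite{HLN}.

\subsection{Conflations and mapping cones}

An element $\delta\in\BE(C,A)$ is called an \emph{extension}. It has a pullback $c^{*}\delta\in\BE(C',A)$ along each $c\colon C'\to C$, and a pushout $a_{*}\delta\in\BE(C,A')$ along each $a\colon A\to A'$. It is \emph{realised} by at least one complex
\[
S^{\bul}\colon\quad A=S^{0}\longrightarrow S^{1}\longrightarrow\cdots\longrightarrow S^{d}\longrightarrow S^{d+1}=C,
\]
and such complexes are called \emph{conflations}. We use the following four properties, in which $S^{\bul}$ is any conflation realising $\delta$. The first two are basic consequences of the definition (see \cite[Sec.\ 2 and Subsec.\ 3.1]{HLN}), and the last two are contained in the axioms (EA2) and (EA2$^{\mathrm{op}}$).

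\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} Conflations are closed under isomorphisms and finite direct sums, and they include $0\to\cdots\to0\to C\xrightarrow{1}C$ for each $C\in\CS$.

\item\label{C2} The sequences
\begin{gather*}
\CS(-,S^{0})\to\cdots\to\CS(-,S^{d+1})\xrightarrow{c\,\mapsto\,c^{*}\delta}\BE(-,S^{0})\to\BE(-,S^{1}),\\
\CS(S^{d+1},-)\to\cdots\to\CS(S^{0},-)\xrightarrow{a\,\mapsto\,a_{*}\delta}\BE(S^{d+1},-)\to\BE(S^{d},-)
\end{gather*}
are exact.

\item\label{C3} If $U^{\bul}$ realises a pullback $c^{*}\delta$ and has first morphism $u\colon U^{0}\to U^{1}$, then $u_{*}\delta$ is realised by a conflation
\[
W^{\bul}\colon\quad U^{1}\to U^{2}\oplus S^{1}\to\cdots\to U^{d+1}\oplus S^{d}\to S^{d+1}.
\]

\item\label{C4} If $U^{\bul}$ realises a pushout $a_{*}\delta$ and has last morphism $q\colon U^{d}\to U^{d+1}$, then $q^{*}\delta$ is realised by a conflation
\[
V^{\bul}\colon\quad S^{0}\to S^{1}\oplus U^{0}\to\cdots\to S^{d}\oplus U^{d-1}\to U^{d}.
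\]
\end{enumerate}

\begin{example}
\label{ex:angulated}
By \cite[Subsec.\ 4.2]{HLN}, a $(d+2)$-angulated category is $d$-exangulated with $\BE(C,A)=\CS(C,\sus^{d}A)$. Here $c^{*}\delta=\delta c$ and $a_{*}\delta=(\sus^{d}a)\delta$, and one realises $\delta$ by completing it to a $(d+2)$-angle. Property \ref{C2} is part of the usual long exact sequences, while \ref{C3} and \ref{C4} are forms of the octahedral axiom.
\end{example}

\begin{lem}
\label{lem:split}
If $S^{\bul}$ realises a zero extension, then $\bigoplus_{i\text{ even}}S^{i}\cong\bigoplus_{i\text{ odd}}S^{i}$.
\end{lem}

\begin{proof}
The second sequence in \ref{C2} shows that $S^{0}\to S^{1}$ is a split monomorphism. The first then shows that $0\to\CS(-,S^{0})\to\cdots\to\CS(-,S^{d+1})\to0$ is exact. A bounded exact complex of projective modules splits, so the claim follows from the Yoneda Lemma.
\end{proof}

\subsection{Euler relations and relative Grothendieck groups}

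The \emph{Euler relation} of a conflation $S^{\bul}$ is $\chi(S^{\bul})=\sum_{i=0}^{d+1}(-1)^{i}[S^{i}]\in\Ksp(\CS)$. We have $U^{0}=S^{0}$ in \ref{C3}, and $U^{d+1}=S^{d+1}$ in \ref{C4}. Counting terms therefore gives
\begin{align}
\chi(S^{\bul})&=\chi(U^{\bul})+\chi(W^{\bul})&&\text{in \ref{C3},}\label{eqn:pullback}\\
\chi(S^{\bul})&=\chi(U^{\bul})+\chi(V^{\bul})&&\text{in \ref{C4}.}\label{eqn:pushout}
\end{align}

\begin{defn}
\cite[Def.\ 3.18]{HLN}, \cite[Def.\ 2.18]{JS}
For a full subcategory $\DD\sse\CS$, put
\[
\BE_{\DD}(C,A)=\{\,\delta\in\BE(C,A)\mid c^{*}\delta=0\text{ for all }c\colon C'\to C\text{ with }C'\in\DD\,\}.
\]
A conflation realising an extension in $\BE_{\DD}$ is an \emph{$\fs_{\DD}$-conflation}. Let $\CI_{\DD}\leq\Ksp(\CS)$ be generated by the Euler relations of the $\fs_{\DD}$-conflations, and put
\[
K_{0}(\CS,\BE_{\DD},\fs_{\DD})=\Ksp(\CS)/\CI_{\DD}.
\]
\end{defn}

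\section{Resolutions and the index}
\label{sec:index}

\begin{setup}
\label{setup:T}
In the rest of the paper, $\CT\sse\CS$ is an additive subcategory such that $\BE(\CT,\CT)=0$ and each $C\in\CS$ has a \emph{$\CT$-resolution}, by which we mean a conflation
\[
T^{\bul}\colon\quad T^{0}\longrightarrow\cdots\longrightarrow T^{d}\longrightarrow C
\]
with $T^{0},\ldots,T^{d}\in\CT$.
\end{setup}

Since $\BE(\CT,\CT)=0$, any conflation whose first term lies in $\CT$ is an $\fs_{\CT}$-conflation. This applies in particular to $\CT$-resolutions.

\begin{lem}
\label{lem:shift}
Let $S^{\bul}$ be an $\fs_{\CT}$-conflation and let $T^{\bul}$ be a $\CT$-resolution of $S^{d+1}$. Then there is an $\fs_{\CT}$-conflation
\[
V^{\bul}\colon\quad T^{0}\to T^{1}\oplus S^{0}\to\cdots\to T^{d}\oplus S^{d-1}\to S^{d},
\]
and $\chi(S^{\bul})=\chi(T^{\bul})-\chi(V^{\bul})$.
\end{lem}

\begin{proof}
Let $S^{\bul}$ realise $\delta\in\BE_{\CT}(S^{d+1},S^{0})$ and let $T^{\bul}$ realise $\rho$. The pullback of $\delta$ to $T^{d}$ is zero, so $\delta$ is a pushout of $\rho$ by \ref{C2} for $T^{\bul}$. Now \ref{C4} and \eqref{eqn:pushout} give $V^{\bul}$ and the formula, and $V^{\bul}$ is an $\fs_{\CT}$-conflation because $T^{0}\in\CT$.
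\end{proof}

The formula in the next result is that of \cite[Def.\ B]{Jor}.

\begin{prop}
\label{prop:index}
For $C\in\CS$ with $\CT$-resolution $T^{\bul}$, the element
\[
\indx(C)=\sum_{i=0}^{d}(-1)^{d-i}[T^{i}]\in\Ksp(\CT)
\]
does not depend on $T^{\bul}$. This defines a surjective homomorphism $\indx\colon\Ksp(\CS)\to\Ksp(\CT)$ with kernel $\CI_{\CT}$, and $\indx(T)=[T]$ for $T\in\CT$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:shift} to a second $\CT$-resolution $S^{\bul}$ of $C$. All terms of $V^{\bul}$ lie in $\CT$, so $V^{\bul}$ realises zero. By Lemma~\ref{lem:split}, we get $\sum_{i=0}^{d}(-1)^{i}[T^{i}]=\sum_{i=0}^{d}(-1)^{i}[S^{i}]$ in $\Ksp(\CT)$. Thus the index is well-defined. By \ref{C1}, it induces a homomorphism on $\Ksp(\CS)$ and satisfies $\indx(T)=[T]$, so it is surjective.

Next we show that $\indx\chi(S^{\bul})=0$ for each $\fs_{\CT}$-conflation $S^{\bul}$ whose first $m$ terms lie in $\CT$, by descending induction on $m\in\{0,\ldots,d+1\}$. If $m=d+1$, then $S^{\bul}$ is a $\CT$-resolution and the claim is the definition of $\indx(S^{d+1})$. If $m\leq d$, then the first $m+1$ terms of both $T^{\bul}$ and $V^{\bul}$ in Lemma~\ref{lem:shift} lie in $\CT$. Hence
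\[
\indx\chi(S^{\bul})=\indx\chi(T^{\bul})-\indx\chi(V^{\bul})=0.
\]
The case $m=0$ says that $\indx(\CI_{\CT})=0$.

Finally, let $j\colon\Ksp(\CT)\to\Ksp(\CS)$ be induced by the inclusion. For $C\in\CS$ with $\CT$-resolution $T^{\bul}$, we have $[C]-j\indx(C)=(-1)^{d+1}\chi(T^{\bul})\in\CI_{\CT}$. So $x-j\indx(x)\in\CI_{\CT}$ for all $x\in\Ksp(\CS)$, and the kernel of the index is contained in $\CI_{\CT}$.
\end{proof}

\section{Exchange relations and the group \texorpdfstring{$K_{0}(\CS,\BE_{\CX},\fs_{\CX})$}{K0(S,EX,sX)}}
\label{sec:quotient}

We prove Theorem~\ref{thmx:A} under the following hypotheses, and check in Subsection~\ref{sec:mutation} that they hold in Setup~\ref{setup:angulated}.

\begin{defn}
The \emph{defect} of $\delta\in\BE(C,A)$ is the submodule $D(\delta)$ of the $\CT$-module $\BE(-,A)|_{\CT}$ given by
\[
D(\delta)(T)=\{\,t^{*}\delta\mid t\in\CS(T,C)\,\}.
\]
\end{defn}

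Thus, for $\DD\sse\CT$, the extension $\delta$ lies in $\BE_{\DD}$ if and only if $D(\delta)$ vanishes on $\DD$. In Example~\ref{ex:angulated} we have $D(\delta)=\Img\CS(-,\delta)|_{\CT}$.

\begin{setup}[for Subsection~\ref{sec:proof}]
\label{setup:X}
Suppose that the category $\CT$ of Setup~\ref{setup:T} is Krull-Schmidt, and that $\CX\sse\CT$ is an additive subcategory with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Each extension in $\BE_{\CX}$ has a defect of finite length.
\item For each $T\in\ind\CT\setminus\ind\CX$, we are given an object $T^{*}\in\CS$ and conflations
\[
Y_{T}^{\bul}\colon\ T\to Y^{1}\to\cdots\to Y^{d}\to T^{*},
\qquad
X_{T}^{\bul}\colon\ T^{*}\to X^{1}\to\cdots\to X^{d}\to T
\]
with all $X^{i},Y^{i}\in\CT$, such that $X_{T}^{\bul}$ realises an extension with defect isomorphic to $\ol{S}_{T}$.
\end{enumerate}
As before, $N_{\CX}$ is generated by the elements $n_{T}$ of \eqref{eqn:nT}.
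\end{setup}

\begin{thm}
\label{thm:main}
In Setup~\ref{setup:X}, we have $\indx(\CI_{\CX})=N_{\CX}$, and the index induces an isomorphism
$K_{0}(\CS,\BE_{\CX},\fs_{\CX})\to\Ksp(\CT)/N_{\CX}$.
Its inverse sends $[T]+N_{\CX}$ to $[T]$ for each $T\in\CT$.
\end{thm}

\subsection{Removing a submodule from a defect}

The next lemma needs only Setup~\ref{setup:T}.

\begin{lem}
\label{lem:remove}
Let $S^{\bul}$ realise $\delta$, and let $X^{\bul}$ realise $\gamma$, where $X^{d},X^{d+1}\in\CT$. Suppose $\iota\colon D(\gamma)\to D(\delta)$ is a monomorphism. Then there is a conflation $W^{\bul}$, realising an extension with defect isomorphic to $\Cok\iota$, such that
\[
\chi(S^{\bul})\equiv\chi(X^{\bul})+\chi(W^{\bul})\pmod{\CI_{\CT}}.
\]
\end{lem}

\begin{proof}
As $X^{d+1}\in\CT$, we have $\gamma\in D(\gamma)(X^{d+1})$. Put $\eta=\iota(\gamma)\in D(\delta)(X^{d+1})$. By naturality,
\begin{equation}
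\label{eqn:natural}
\iota(s^{*}\gamma)=s^{*}\eta\qquad\text{for all }s\colon T\to X^{d+1}\text{ with }T\in\CT.
\end{equation}
The extension $\eta$ is a pullback of $\delta$, by the definition of $D(\delta)$. It is also a pushout of $\gamma$. Indeed, the last morphism $p\colon X^{d}\to X^{d+1}$ of $X^{\bul}$ satisfies $p^{*}\gamma=0$, so $p^{*}\eta=0$ by \eqref{eqn:natural}, and \ref{C2} applies.

Realise $\eta$ by a conflation $U^{\bul}$, with first morphism $u$ and last morphism $q$. By \ref{C3} and \ref{C4}, there are conflations $W^{\bul}$ realising $u_{*}\delta$ and $V^{\bul}$ realising $q^{*}\gamma$, for which \eqref{eqn:pullback} and \eqref{eqn:pushout} read
\[
\chi(S^{\bul})=\chi(U^{\bul})+\chi(W^{\bul})
\qquad\text{and}\qquad
\chi(X^{\bul})=\chi(U^{\bul})+\chi(V^{\bul}).
\]
For $t\colon T\to U^{d}$ with $T\in\CT$, equation \eqref{eqn:natural} gives $\iota(t^{*}q^{*}\gamma)=t^{*}q^{*}\eta=0$. Since $\iota$ is a monomorphism, $q^{*}\gamma$ lies in $\BE_{\CT}$. Hence $\chi(V^{\bul})\in\CI_{\CT}$, and the congruence follows.

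By \ref{C2}, the kernel of $u_{*}$ on $\BE(-,S^{0})|_{\CT}$ is $D(\eta)$, which equals $\Img\iota$ by \eqref{eqn:natural}. Therefore $D(u_{*}\delta)=u_{*}D(\delta)\cong\Cok\iota$.
\end{proof}

\subsection{The isomorphism}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that $\CI_{\CX}$ is equal to
\[
\CJ=\CI_{\CT}+\langle\,\chi(X_{T}^{\bul})\mid T\in\ind\CT\setminus\ind\CX\,\rangle.
\]
We have $\CJ\sse\CI_{\CX}$, because $\CX\sse\CT$ and $\ol{S}_{T}$ vanishes on $\CX$ when $T\notin\CX$.

Conversely, let $S^{\bul}$ realise an extension $\delta$ in $\BE_{\CX}$. We show that $\chi(S^{\bul})\in\CJ$ by induction on the length of $D(\delta)$. If $D(\delta)=0$, then $\chi(S^{\bul})\in\CI_{\CT}$. Otherwise, $D(\delta)$ has a submodule isomorphic to some $\ol{S}_{T}$, and $T\notin\CX$ since $D(\delta)$ vanishes on $\CX$. Lemma~\ref{lem:remove} with $X^{\bul}=X_{T}^{\bul}$ gives $\chi(S^{\bul})\equiv\chi(W^{\bul})$ modulo $\CJ$, where $W^{\bul}$ realises an extension with defect $D(\delta)/\ol{S}_{T}$. This defect vanishes on $\CX$ and has smaller length, so $\chi(W^{\bul})\in\CJ$. The claim follows.

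Since $Y_{T}^{\bul}$ is a $\CT$-resolution of $T^{*}$, we have
\begin{align*}
(-1)^{d+1}\indx\chi(X_{T}^{\bul})
&=[T]+\sum_{i=1}^{d}(-1)^{i}[X^{d+1-i}]+(-1)^{d+1}\indx(T^{*})\\
&=[T]+\sum_{i=1}^{d}(-1)^{i}[X^{d+1-i}]-[T]-\sum_{i=1}^{d}(-1)^{i}[Y^{i}]\\
&=n_{T}.
\end{align*}
By Proposition~\ref{prop:index}, the index is surjective with kernel $\CI_{\CT}\sse\CI_{\CX}$. Hence it maps $\CI_{\CX}=\CJ$ onto $N_{\CX}$, and it induces an isomorphism $\Ksp(\CS)/\CI_{\CX}\to\Ksp(\CT)/N_{\CX}$. The inverse is as stated because $\indx(T)=[T]$ for $T\in\CT$.
\end{proof}

\subsection{Mutations}
\label{sec:mutation}

It remains to compare the two sets of hypotheses. Part (ii) of the next lemma goes back to Oppermann and Thomas \cite[Thm.\ 5.7]{OT}; see also \cite[Prop.\ 4.10]{JS}. It is already presupposed by the definition of $N_{\CX}$, and we include a proof only for completeness.

\begin{lem}
\label{lem:exchange}
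In Setup~\ref{setup:angulated}, let $T\in\ind\CT\setminus\ind\CX$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Each non-zero $\gamma^{T}\in\BE(T,T^{*})$ has defect $D(\gamma^{T})=\BE(-,T^{*})|_{\CT}\cong\ol{S}_{T}$.
\item Exchange $(d+2)$-angles \eqref{eqn:Y} and \eqref{eqn:X} exist.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The functor $\BE(-,T^{*})|_{\CT}$ is one-dimensional at $T$. It vanishes at every other $T'\in\ind\CT$, because $T'$ and $T^{*}$ lie in a common Oppermann-Thomas cluster tilting subcategory. So it is isomorphic to $\ol{S}_{T}$, and it equals its non-zero submodule $D(\gamma^{T})$.

(ii) By the Calabi-Yau property, $\BE(T^{*},T)$ is spanned by one non-zero element $\gamma^{T^{*}}$. As in (i), this element generates the functor $\BE(T^{*},-)|_{\CT}$. Realise it by a conflation $Y^{\bul}$ with differential $y$. The first and last differentials are radical, since $\gamma^{T^{*}}\neq0$ and $T,T^{*}$ are indecomposable. After splitting off trivial summands, the others are radical too.

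Let $T^{\bul}$ be a $\CT$-resolution of $T^{*}$, realising $\rho$. Then $\rho$ is a pushout of the generator $\gamma^{T^{*}}$, and $\gamma^{T^{*}}$ is a pushout of $\rho$ as in the proof of Lemma~\ref{lem:shift}. The morphism axiom gives chain maps $Y^{\bul}\to T^{\bul}\to Y^{\bul}$ that are the identity on $T^{*}$. Call their composite $f$. Working down from degree $d$ and using \ref{C2}, we can write $1-f^{i}=y^{i-1}h^{i}+h^{i+1}y^{i}$ for $1\leq i\leq d$, with $h^{d+1}=0$. So $1-f^{i}$ is radical and $f^{i}$ is invertible. Thus $Y^{i}$ is a summand of $T^{i}$ and lies in $\CT$.

The argument for \eqref{eqn:X} is dual. It uses the conflation starting at $T^{*}$ that is obtained by rotating a $\CT$-resolution of $\sus^{d}T^{*}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmx:A}]
By Example~\ref{ex:angulated} and Setup~\ref{setup:angulated}(ii), we are in Setup~\ref{setup:T}. The defect of any $\delta\in\BE(C,A)$ is a quotient of $\CS(-,C)|_{\CT}$, so it has finite length. Together with Lemma~\ref{lem:exchange}, this gives Setup~\ref{setup:X}. Now apply Theorem~\ref{thm:main}.
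\end{proof}

\begin{rem}
The equality $N_{\CX}=\indx(\CI_{\CX})$ shows that $N_{\CX}$ does not depend on the choice of exchange $(d+2)$-angles. In particular, it is the subgroup defined in \cite{JS} using minimal ones. Proposition~\ref{prop:index} and Theorem~\ref{thm:main} supply both isomorphisms in the diagram of \cite[Thm.\ 4.5]{JS}. That diagram commutes because both are induced by the index, and its remaining arrows are the index itself and canonical surjections.
\end{rem}

\section{The error term of the index}
\label{sec:error}

The homomorphism $\theta$ played no part above. Its existence is, however, a quick consequence of Lemma~\ref{lem:remove}, and we obtain \cite[Thm.\ C]{Jor} without assuming that $\CS$ lies in a triangulated category. We write $\rmod\CT$ for the category of finitely presented $\CT$-modules.

\begin{cor}
Let $\CT$ be an Oppermann-Thomas cluster tilting subcategory of a skeletally small $(d+2)$-angulated category $\CS$. Then there is a homomorphism $\theta\colon K_{0}(\rmod\CT)\to\Ksp(\CT)$ satisfying
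\[
\theta([D(\delta)])=\sum_{i=0}^{d+1}(-1)^{i}\indx(S^{d+1-i})
\]
for every $(d+2)$-angle $S^{0}\to\cdots\to S^{d+1}\xrightarrow{\delta}\sus^{d}S^{0}$.
\end{cor}

\begin{proof}
A $\CT$-resolution of $C$ shows that $\CS(-,C)|_{\CT}$ is finitely presented. By \ref{C2}, each defect is the cokernel of a morphism between two such modules, so it lies in $\rmod\CT$.

Given $M\in\rmod\CT$, choose a morphism in $\CT$ presenting $M$, and complete it to a conflation $X_{M}^{\bul}$ in which it is the last morphism. The corresponding extension has defect isomorphic to $M$. Put $\theta(M)=(-1)^{d+1}\indx\chi(X_{M}^{\bul})$. Suppose $S^{\bul}$ realises $\delta$ and $D(\delta)\cong M$. Then Lemma~\ref{lem:remove}, with $\iota$ an isomorphism, gives $\chi(S^{\bul})\equiv\chi(X_{M}^{\bul})$ modulo $\CI_{\CT}$. By Proposition~\ref{prop:index}, it follows that $\theta(M)=(-1)^{d+1}\indx\chi(S^{\bul})$. This is the required formula, and it shows that $\theta(M)$ depends only on the isomorphism class of $M$.

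Lastly, let $0\to M'\to M\to M''\to0$ be exact in $\rmod\CT$. Applying Lemma~\ref{lem:remove} with $S^{\bul}=X_{M}^{\bul}$ and $X^{\bul}=X_{M'}^{\bul}$ gives $\theta(M)=\theta(M')+\theta(M'')$.
\end{proof}

\end{document}
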